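\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\bD{{\mathbb D}}
\def\DD{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\UU{{\mathcal U}}
\def\EL{{\mathscr E}}
\def\del{\partial}
\def\one{\boldsymbol{1}}
\def\ol#1{{\overline{#1}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\charC}{CC}
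\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\irr}{irr}

\begin{document}

\title[Characteristic cycles and Galois groups of hypergeometric integrals]
{Characteristic cycles and Galois groups\\ of hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32C38, 33C70, 12H05, 14F10.}
\keywords{Hypergeometric integral, $D$-module, characteristic cycle, Gevrey series, differential Galois group, Schwarz list.}

\begin{abstract}
We describe how the Mellin transform of an arbitrary holonomic $D$-module, regular or irregular, depends on its exponents. Modulo integers, the exponents fall into finitely many cells defined by linear conditions. On each cell, the length and the $L$-characteristic cycles and Gevrey irregularities of all composition factors are constant, and the differential Galois group is governed by one reductive group and finitely many linear forms. In particular, every Euler--Laplace integral has a finite Schwarz list. We also prove a general semicontinuity theorem and a saddle point criterion for the Galois group to contain $\SL_r$.
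\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section*{Introduction}

Write $D=\CC[x]\langle\del\rangle$ for the Weyl algebra of $X=\CC^n$. In this article a \emph{weight} is a vector $L=(L_x,L_\del)\in\QQ^{2n}$ with $L_x+L_\del>0$, so that $\gr^LD=\CC[x,\xi]$ is the coordinate ring of $T^*X$. We study three invariants of a holonomic $D$-module $M$. The first is its \emph{$L$-characteristic cycle}
\[
\charC^L(M)=\sum_C\mu^{L,C}(M)\cdot C,
\]
the cycle of the $\CC[x,\xi]$-module $\gr^LM$. The second, for rational $\kappa>1$, is the dimension $d_\kappa(M)$ of the space of solutions of $M$ in Gevrey series of order $\kappa$ modulo convergent series, at a generic point of the hyperplane $x_n=0$. The third is the \emph{differential Galois group} $\Gal(M)\subseteq\GL_r(\CC)$ of $\CC(x)\otimes_{\CC[x]}M$, where $r$ is the rank of $M$. It is finite exactly when all solutions are algebraic, and its identity component is solvable exactly when they are Liouvillian.

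Hypergeometric systems come in families indexed by exponents $\beta\in\CC^d$, and a basic problem is to decide how these invariants depend on $\beta$. For the Gauss equation, the Galois group is described by the lists of Schwarz and Kimura \cite{Kim}. Beukers--Heckman \cite{BH} and Katz \cite{Katz} treated the generalized hypergeometric equations. For $A$-hypergeometric systems, there are descriptions of the rank jumps \cite{MMW}, the characteristic cycles and Gevrey solutions \cite{SW,BFF}, reducibility \cite{GKZ,SW2}, and algebraicity \cite{Beu}. The answers are expressed by linear conditions on $\beta$, and their proofs rely on the rigidity or the toric structure of the system.

Our subject is the class of all \emph{Euler--Laplace integrals}
\[
\int f_1(x,y)^{-\beta_1}\cdots f_d(x,y)^{-\beta_d}\,e^{g(x,y)}\,dy,
\]
where the $f_i$ and $g$ are arbitrary algebraic functions and no nondegeneracy is assumed. More generally, we integrate any holonomic module on $X\times(\CC^*)^d$ against $t^{-\beta}$.

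The main result, Theorem~\ref{thm:main}, says that the answer always has the classical shape. Modulo $\ZZ^d$, finitely many cells defined by linear conditions cover $\CC^d$. On each cell, the number of composition factors and all their characteristic cycles and Gevrey irregularities are constant. So are the semisimple part of the Galois group and the dimension of its unipotent radical, while its toric part is read off from the integrality of linear forms in $\beta$. For Euler--Laplace integrals the cells are defined over $\QQ$. It follows that every such integral has a finite Schwarz list (Corollary~\ref{cor:schwarz}). This is a finiteness theorem, and we do not give a formula for the cells. We do give a criterion, in terms of the saddle points of the integrand, for the group on the open cell to contain $\SL_r$ (Theorem~\ref{thm:saddle}).

The closest earlier results are the following. For regular holonomic modules, linearity of the loci of constant length is due to Budur, Gatti, Liu, and Wang \cite{BGLW,BW}, by way of the Riemann--Hilbert correspondence. Etingof and Varchenko \cite{EV} showed that the codimension one jump loci of flat sections of a regular periodic pencil are hyperplanes. For general families of differential equations, Hrushovski \cite{Hru} and Feng--Wibmer \cite{FW} proved that the Galois group is preserved under many specializations, but the set they exclude is in general an infinite union of subvarieties. Lawrence and Sawin \cite{LS}, followed by \cite{JKLM}, obtained large monodromy for most twists of families in an abelian variety. We borrow their idea of testing a group on finitely many representations.

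Recently Tan \cite{Tan} proved the semicontinuity conjectures of \cite{SW,BFF} for $A$-hypergeometric systems, through a theorem on families that satisfy a product support condition. We show that this condition is automatic in our setting, for all weights. For the order filtration this is a theorem of Maisonobe \cite{Mai}.

\subsection*{Outline}
Mellin families are introduced in \S\ref{sec:mellin}, and their characteristic cycles and Gevrey solutions are studied in \S\ref{sec:cycles}. In \S\ref{sec:nonres} we treat nonresonant exponents. The main theorem and its consequences are in \S\ref{sec:main}, and its proof is completed in \S\ref{sec:galois}. The saddle point criterion is in \S\ref{sec:saddle}.

\section{Mellin families}\label{sec:mellin}

This section fixes notation and records the operations that we apply to families. All $\DD$-modules are algebraic, and we use the standard formalism of holonomic complexes \cite{HTT}. We also need Mochizuki's decomposition theorem.

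\begin{theorem}[{\cite{Moc}}]\label{thm:moc}
The direct image of a semisimple holonomic $\DD$-module under a projective morphism of smooth varieties is a direct sum of shifts of simple holonomic modules. \qed
\end{theorem}

Let $T=(\CC^*)^d$ have coordinates $t_i$. Set $s_i=t_i\del_{t_i}$ and $R=\CC[s_1,\dots,s_d]$. As in \cite{LoS}, the differential operators on $X\times T$ form the ring $D[s]\langle t^{\pm1}\rangle$, with $t^as=(s-a)t^a$ for $a\in\ZZ^d$. For a complex $N$ of $D[s]$-modules and $\beta\in\CC^d$, put
\[
N_\beta=N\otimes^{\mathbf L}_RR/(s-\beta)
\qquad\text{and}\qquad
\HH_i(N,\beta)=H_i(N_\beta).
\]
A \emph{Mellin family} is a bounded complex $N$ on $X\times T$ with holonomic cohomology, and a \emph{Mellin module} is a holonomic module on $X\times T$. We allow $n=0$. The Koszul complex on $s-\beta$ is a relative de Rham complex, so
\[
N_\beta\cong\pi_+(N\otimes t^{-\beta}),\qquad\text{where }\pi\colon X\times T\to X.
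\]
Multiplication by $t^a$ gives the \emph{contiguity} isomorphisms $N_\beta\cong N_{\beta+a}$.

A \emph{flat} is an affine subspace $S\subseteq\CC^d$ whose direction is spanned by integer vectors. It is \emph{rational} if it meets $\QQ^d$. A \emph{cell} is a set
\[
S^\circ=S\smallsetminus\bigcup_{j=1}^l(S_j+\ZZ^d),
\]
where $S$ is a flat and the $S_j\subsetneq S$ are flats. A statement holds for \emph{most} $\beta$ if it holds on a cell with $S=\CC^d$.

The following three operations produce Mellin families, because direct and inverse images preserve holonomicity.
\begin{enumerate}
\item[(a)] \emph{Restriction to a flat.} After a monomial change of coordinates on $T$, a flat has the form $\gamma+\CC^e\times\{0\}$. The direct image of $N\otimes t^{-\gamma}$ to $X\times(\CC^*)^e$ is a Mellin family whose members are the $N_\beta$ with $\beta$ in the flat.
\item[(b)] \emph{Tensor product.} Let $N*N'$ be the direct image of $N\otimes^{\mathbf L}_{\CC[x]}N'$ under the multiplication map $X\times T\times T\to X\times T$. Then $(N*N')_\beta\cong N_\beta\otimes^{\mathbf L}_{\CC[x]}N'_\beta$.
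\item[(c)] \emph{De Rham cohomology.} For an affine open set $U\subseteq X$, the direct image of $N|_{U\times T}$ to $T$ is a Mellin family with $n=0$. Its members are the global de Rham complexes of the $N_\beta|_U$.
\end{enumerate}
We also write $N^\vee$ for the pullback of the holonomic dual $\bD N$ under $t\mapsto t^{-1}$.

An \emph{Euler--Laplace complex} on a smooth quasiprojective variety $Z$ is a complex $q_+(\cO_Ye^g)$, where $Y$ is smooth and quasiprojective, $q\colon Y\to Z$ is a morphism, and $g\in\cO(Y)$. If $q=(p,f)\colon Y\to X\times T$, its members are $p_+(\cO_Yf^{-\beta}e^g)$, the systems attached to the integrals in the introduction. Let $\EL(Z)$ be the smallest triangulated category that contains the Euler--Laplace complexes and is closed under direct summands.

\begin{lemma}\label{lem:EL}
The categories $\EL$ are stable under direct and inverse images, tensor products, duality, and twists by $t^\gamma$ with $\gamma\in\QQ^d$. A complex lies in $\EL$ if and only if all composition factors of its cohomology do.
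\end{lemma}
\begin{proof}
Direct images and external products are clear. For inverse images, use base change and stratify the fiber product into smooth pieces. Tensor products follow, and so do twists, since $t^\gamma$ is a summand of the direct image of $\cO$ under an isogeny.

Given $(Y,q,g)$, choose a smooth variety $\ol Y\supseteq Y$, projective over $Z$, such that $\Delta=\ol Y\smallsetminus Y$ is a simple normal crossing divisor and $g$ extends to a morphism $\ol Y\to\PP^1$. Let $P=g^{-1}(\infty)$. The usual filtration by the number of polar components shows that $\cO_{\ol Y}(*\Delta)e^g$ is an iterated extension of the direct images of the modules $\cO_{Y'}(*P)e^g$. Here $Y'$ runs over the connected components of intersections of components of $\Delta$ not contained in $P$, including the empty intersection.

Each $\cO_{Y'}(*P)e^g$ is simple. Indeed, near a point of $P$ there are \'etale coordinates $w$ with $g=w^{-m}$ and $m_1>0$. A nonzero submodule contains $g^{-k}e^g$ for some $k$, and the identity
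\begin{equation}\label{eq:pole}
w_1\del_{w_1}(w^\alpha e^g)=(\alpha_1-m_1g)\,w^\alpha e^g
\end{equation}
shows that it contains $g^le^g$ for all $l\geq -k$. The dual of this simple module is therefore $\cO_{Y'}(*P)e^{-g}$.

The direct images of both modules to $Z$ are Euler--Laplace complexes, and they are sums of shifted simple modules by Theorem~\ref{thm:moc}. Hence each composition factor of an object of $\EL$ is a summand of a shifted Euler--Laplace complex, and so is its dual. The remaining assertions follow.
\end{proof}

\section{Characteristic cycles and Gevrey solutions in families}\label{sec:cycles}

Let $O$ be a finitely generated commutative $\CC$-algebra, placed in weight zero in $D_O=D\otimes O$. For each weight $L$, the Rees ring of $D_O$ is Noetherian. Thus a finitely generated $D_O$-module $\MM$ has a characteristic variety $\Char^L(\MM)\subseteq T^*X\times\Spec O$. It does not depend on the good filtration, and in a short exact sequence the middle variety is the union of the outer two. For $O=\CC$, all its components have dimension at least $n$ \cite{Smi}.

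Following \cite{Tan}, we say that $\MM$ has \emph{product support} if, for every weight $L$, there is a closed set $\Lambda\subseteq T^*X$ of dimension at most $n$ with
\[
\Char^L(\MM)\subseteq\Lambda\times\Spec O.
\]
This property passes to subquotients and extensions. It also passes to $\Tor_i^O(\MM,O')$ for any finitely generated $O$-algebra $O'$. To see this, write $O'$ as a quotient of a polynomial ring $O[y]$ and resolve it by finite free $O[y]$-modules. Taking $O'=\CC$ and the order filtration, we see that the fibers of $\MM$ are holonomic.

\begin{prop}\label{prop:product}
Every finitely generated $D[s]$-submodule $\MM$ of a Mellin module $N$ has product support.
\end{prop}
\begin{proof}
We may assume that $\MM=D[s]m$. Let $\ZZ^d$ act on $T^*X\times\CC^d$ by translation in the second factor. Then $\Char^L(t^a\MM)=\Char^L(\MM)+a$.

Suppose that some component of $\Char^L(\MM)$ has a projection to $T^*X$ of dimension greater than $n$. Choose such a component $Z$ of maximal dimension $e$, and let $\rho$ be the rank of its stabilizer in $\ZZ^d$. Then $Z$ is invariant under the complex span of the stabilizer, so
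\[
e\geq n+1+\rho.
\]
By maximality, a translate of $Z$ that lies in $\Char^L(\MM)$ is a component of it, so there are only finitely many such translates. Hence there is a subgroup $\Gamma\subseteq\ZZ^d$ of rank $d-\rho$ such that $Z+a\not\subseteq\Char^L(\MM)$ for all nonzero $a\in\Gamma$.

Choose $e$ of the coordinates $x,\xi,s$ that are algebraically independent on $Z$, and hence on each translate of $Z$. Let $V\subseteq D[s]$ be the span of the monomials $x^u\del^vs^w$ in the corresponding variables. We claim that the map
\[
\bigoplus_{a\in\Gamma}V\to N,\qquad(P_a)\mapsto\sum_aP_at^am
\]
is injective. Suppose that the sum is zero and $P_a\neq0$. Then $\MM'=D[s]P_at^am$ lies in a finite sum of modules $t^{a'}\MM$ with $a'\in\Gamma\smallsetminus\{a\}$, so $\Char^L(\MM')$ does not contain $Z+a$. Neither does $\Char^L(t^a\MM/\MM')$, because it lies in the zero set of the initial form of $P_a$. This contradicts $Z+a\subseteq\Char^L(t^a\MM)$ and proves the claim.

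Now take $|a|\leq k$ and $\deg P_a\leq k$, and let $k$ grow. It follows that $N$ has Gelfand--Kirillov dimension at least $e+d-\rho>n+d$, which is impossible for a holonomic module.
\end{proof}

To treat Gevrey solutions, let $L(\kappa)$ give $x_n,\del_n$ the weights $1-\kappa,\kappa$, and give the other $x_i,\del_i$ the weights $0,1$. Let $\nu_\kappa(M)$ be the coefficient of $T^*_XX$ in $\charC^{L(\kappa)}(M)$ minus the coefficient of $T^*_{\{x_n=0\}}X$. The index theorem of Laurent and Mebkhout \cite[Th\'eor\`eme 2.3.1]{LM}, in the form used in \cite[\S7]{BFF}, states that
\begin{equation}\label{eq:LM}
d_\kappa(M)=\nu_{\kappa+\epsilon}(M)-\nu_{1+\epsilon}(M)
\end{equation}
for holonomic $M$ and all small rational $\epsilon>0$. Moreover, $d_\kappa(M)$ is nondecreasing in $\kappa$ \cite{Meb}. By a \emph{multiplicity} we mean one of the functions
\[
\mu^{L,C}\quad(\dim C=n),\qquad d_\kappa,\qquad d_\kappa-d_{\kappa'}\quad(\kappa>\kappa').
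\]
Each of them is nonnegative and additive on holonomic modules.

For projective weights, the next lemma is the specialization formula of \cite{Tan}. We include a proof that covers all weights. We write $\MM[\varpi]$ for the kernel of $\varpi$ on $\MM$.

\begin{lemma}\label{lem:curve}
Let $B=\Spec O$ be a smooth connected curve, let $\MM$ have product support, and let $\lambda$ be a multiplicity. Then
\[
\lambda(\MM\otimes_O\CC_z)-\lambda(\Tor_1^O(\MM,\CC_z))
\]
does not depend on the closed point $z\in B$.
\end{lemma}
\begin{proof}
Comparing two points involves only four holonomic modules, so by \eqref{eq:LM} we may assume that $\lambda=\mu^{L,C}$. Shrink $B$ so that $z$ is cut out by a function $\varpi$. Let $\widetilde\MM$ be the Rees module of a good filtration, with Rees parameter $h$. Put
\[
G=\widetilde\MM/h\widetilde\MM,\qquad Q=\widetilde\MM/\varpi\widetilde\MM,\qquad J=\widetilde\MM[\varpi].
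\]
The snake lemma gives $Q/hQ=G/\varpi G$ and an exact sequence $0\to J/hJ\to G[\varpi]\to Q[h]\to0$. If $\ell$ denotes length at the generic point of $C$, then
\[
\ell(G/\varpi G)-\ell(G[\varpi])=\bigl(\ell(Q/hQ)-\ell(Q[h])\bigr)-\ell(J/hJ).
\]
The difference in parentheses does not change when $Q$ is divided by its $h$-power torsion. The resulting quotient is a Rees module of $\MM/\varpi\MM$, and $J$ is a Rees module of $\MM[\varpi]$. So the right side is the number in the statement.

The left side is additive in $G$. Evaluate it on the coordinate ring of an irreducible subvariety of $\Lambda\times B$. Since $\dim\Lambda\leq\dim C$, the value is $1$ if the subvariety is $C\times B$, and $0$ otherwise. Thus the left side is the length of $G$ along $C\times B$, which is independent of $z$.
\end{proof}

Any two points of an irreducible affine variety lie in the image of a smooth connected affine curve. This gives the following consequence.

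\begin{cor}\label{cor:flat}
If $O$ is a domain and $\MM$ is $O$-flat with product support, then every multiplicity is constant on the closed fibers of $\MM$. \qed
\end{cor}

\begin{theorem}\label{thm:usc}
Let $\MM$ be a finitely generated $D[s]$-module that is a subquotient of a Mellin module. For every multiplicity $\lambda$ and every $i$, the function $\beta\mapsto\lambda(\HH_i(\MM,\beta))$ is upper semicontinuous in the Zariski topology. The alternating sum of these functions is constant.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:product}, $\MM$ has product support. Let $O$ be the coordinate ring of an irreducible subvariety of $\CC^d$. By generic freeness, the modules $\MM_i=\Tor_i^R(\MM,O)$ are free over a dense open subset. There their fibers are the $\HH_i(\MM,\beta)$. Corollary~\ref{cor:flat} and Noetherian induction show that our functions are constructible.

It is therefore enough to test them on smooth connected curves $\Spec O\to\CC^d$. Define $\MM_i$ as before, and let $c_i$ be its constant from Lemma~\ref{lem:curve}. If $z$ maps to $\beta$, the universal coefficient sequence gives
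\[
\lambda(\HH_i(\MM,\beta))=c_i+\lambda(\Tor_1^O(\MM_i,\CC_z))+\lambda(\Tor_1^O(\MM_{i-1},\CC_z)).
\]
The last two terms are nonnegative, vanish for almost all $z$, and cancel in the alternating sum.
\end{proof}

\begin{example}
Let $A$ be an integer matrix with columns $a_j$, and let $g=\sum_jx_jt^{a_j}$. The submodule $\MM=D[s]e^g$ of $\CC[x,t^{\pm1}]e^g$ is $D/DI_A$, where $I_A$ is the toric ideal. Here $\HH_0(\MM,\beta)$ is the $A$-hypergeometric module, and the $\HH_i(\MM,\beta)$ are the Euler--Koszul homology modules of \cite{MMW}. So Theorem~\ref{thm:usc} contains Tan's theorems on these systems. It applies equally to the Bernstein--Sato modules $D[s]f^su$, for any polynomials $f_1,\dots,f_d$ and any section $u$ of a holonomic module.

Some hypothesis on $\MM$ is needed. In the family $D[s]/D[s](x^2\del+s)$, whose solution is $e^{s/x}$, the irregularity drops at $s=0$.
\end{example}

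\section{Nonresonant exponents}\label{sec:nonres}

A Mellin module $N$ is usually not finitely generated over $D[s]$. In this section we show that it becomes so after removing finitely many hyperplanes and their integer translates.

Let $j\colon X\times T\to X\times(\PP^1)^d$ be the inclusion, and let $\ol\pi$ be the projection from $X\times(\PP^1)^d$ to $X$. With new central variables $\sigma=\sigma_1,\dots,\sigma_d$, set
\[
\cN=j_+(N[\sigma]t^{-\sigma}),
\]
and let $R$ act on $\cN$ through $\sigma$. Let $b$ be a product of forms $\langle v,s\rangle+c$ with $v\in\ZZ^d\smallsetminus\{0\}$ and $c\in\CC$. Let $R_b$ be the Noetherian ring obtained from $R$ by inverting all $b(s+a)$ with $a\in\ZZ^d$. We call $b$ a \emph{resonance polynomial} of $N$ if $\cN\otimes_RR_b$ is coherent over $\DD\otimes R_b$. We then call $\beta$ \emph{nonresonant} if $b(\beta+a)\neq0$ for all $a\in\ZZ^d$. Most $\beta$ are nonresonant.

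We will use that projective direct images preserve coherence over $\DD\otimes R_b$. The proof of \cite[Theorem~2.5.1]{HTT} applies with these coefficients.

\begin{lemma}\label{lem:b}
Every Mellin module has a resonance polynomial. For a module in $\EL(X\times T)$, its constants $c$ can be chosen rational.
\end{lemma}
\begin{proof}
Consider one of the $2^d$ standard charts $X\times\CC^d$. After inverting some of the $t_i$, we may take $t$ as coordinates on it. Let $m$ generate $j_+N$ on this chart. Then $\cN$ is the increasing union of the modules $\DD[\sigma]\,mt^{-\sigma-k\one}$, where $\one=(1,\dots,1)$.

Sabbah's theorem \cite{Sab} states that, for a section $m$ of a holonomic module, there is a product $b$ of forms as above with
\[
b(\sigma)\,mt^{-\sigma}\in\DD[\sigma]\,mt^{-\sigma+\one};
\]
see also \cite{Mai,DY}. It is stated for analytic germs, and the algebraic form follows by faithful flatness and quasicompactness. So all terms of the union agree over $R_b$. Multiplying the polynomials from the different charts proves the first claim.

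The functor $N\mapsto\cN$ is exact, so for the second claim it suffices to treat the cohomology modules of an Euler--Laplace complex $(p,f)_+(\cO_Ye^g)$. Choose $\ol Y$ and $\Delta$ as in Lemma~\ref{lem:EL}, now projective over $X\times(\PP^1)^d$. It is enough to make $\cO_{\ol Y}(*\Delta)[\sigma]f^{-\sigma}e^g$ coherent.

Let $v_i\in\ZZ^d$ be the order of $f$ along the $i$th component of $\Delta$. Choose $b$ with rational constants so that $R_b$ inverts $\langle v_i,s\rangle+k$ for all $k\in\ZZ$ and all nonzero $v_i$. Locally $\Delta=\{w_1\cdots w_l=0\}$. Twisting by a unit raised to the power $\sigma_i$ preserves coherence, so we may replace $f^{-\sigma}$ by $w^\alpha$, with $\alpha_i=-\langle v_i,\sigma\rangle$. Likewise we may assume that $g=0$ or $g=w^{-m}$. Then $w^{\alpha-\one}e^g$ generates the module over $\DD\otimes R_b$. Indeed, \eqref{eq:pole} produces arbitrary poles along the polar components of $g$, and $\del_{w_i}$ produces them along the other components.
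\end{proof}

\begin{prop}\label{prop:nonres}
Let $N$ be a Mellin module with resonance polynomial $b$. There is a finitely generated $D[s]$-submodule $\MM\subseteq N$ with $\MM\otimes_R R_b=N\otimes_R R_b$. For nonresonant $\beta$, the following hold.
\begin{enumerate}
\item $\HH_i(N,\beta)=0$ for $i>0$, and $N_\beta=\MM/(s-\beta)\MM$.
\item If $N$ is semisimple, then so is $N_\beta$.
\item If $\beta$ is also nonresonant for $N^\vee$, then $\bD(N_\beta)\cong(N^\vee)_\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
The complex $\ol\pi_+\cN$ is the Koszul complex of $s-\sigma$ on $N[\sigma]$. It resolves $N$, with $\sigma$ acting as $s$. Hence $N\otimes_R R_b$ is finitely generated over $D\otimes R_b$, and $\MM$ exists.

For nonresonant $\beta$ we now have $\HH_i(N,\beta)=\HH_i(\MM,\beta)$. The module $\MM$ is free over a dense open subset of $\CC^d$. This subset meets $\beta+\ZZ^d$, which is Zariski dense. Contiguity gives (1).

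On a chart, $\cN\otimes_R R_b$ is generated by $mt^{-\sigma+k\one}$ for some $k\in\ZZ$. Translating $\sigma$ shows that the same is true for every $k$. So $j_+(N\otimes t^{-\beta})$ is generated by $mt^{-\beta+k\one}$ for every $k$. In a quotient supported on $t_1\cdots t_d=0$, this generator vanishes for large $k$, so the quotient is zero. Therefore $j_+(N\otimes t^{-\beta})$ is the intermediate extension, and
\[
N_\beta\cong\ol\pi_+j_{!*}(N\otimes t^{-\beta}).
\]
Intermediate extension preserves semisimplicity, so (2) follows from Theorem~\ref{thm:moc}. Both $j_{!*}$ and $\ol\pi_+$ commute with duality, which gives (3).
\end{proof}

Let $K=\CC(s)$ and $N_{\ol K}=N\otimes_R\ol K=\MM\otimes_R\ol K$. All our data are defined over a countable algebraically closed field $k\subseteq\CC$. Call $\beta$ \emph{very general} if its coordinates are algebraically independent over $k$. In that case, $N_\beta$ and $N_{\ol K}$ arise from a single module over $\ol{k(s)}$ by extensions of algebraically closed fields. Such extensions preserve semisimplicity and the dimensions of spaces of homomorphisms.

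By Proposition~\ref{prop:product} for the order filtration, there is a dense affine open set $U\subseteq X$ over which the characteristic variety of $\MM$ lies in the zero section. Then $\MM|_U$ is coherent over $\cO_U\otimes R$. Thus $N_{\ol K}|_U$, and $N_\beta|_U$ for nonresonant $\beta$, are vector bundles with flat connection.

\begin{prop}\label{prop:hom}
Let $N$ be a Mellin module, and fix $p,q\geq0$. For most $\beta$, the dimension of $\End_D(N_\beta)$ is the same as for $N_{\ol K}$. The same holds for the dimension of the space of horizontal sections of
\[
(N_\beta|_U)^{\otimes p}\otimes(N_\beta|_U)^{*\otimes q}.
\]
\end{prop}
\begin{proof}
For a holonomic module $M$, the space $\End_D(M)$ is a de Rham cohomology group of $\bD M\otimes^{\mathbf L}_{\CC[x]}M$ \cite[\S2.6]{HTT}. By Proposition~\ref{prop:nonres}(3) and the operations (b) and (c), each space in the statement is therefore, for most $\beta$, of the form $\HH_i(N',\beta)$ for a fixed $i$ and a fixed Mellin family $N'$ with $n=0$.

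Apply Proposition~\ref{prop:nonres} to the homology modules of $N'$. For most $\beta$, the space $\HH_i(N',\beta)$ is the fiber of a fixed finitely generated $R$-module. By contiguity, its dimension is the generic rank of that module. So the dimension is constant for most $\beta$. Taking $\beta$ very general identifies the constant.
\end{proof}

\section{The dependence on the exponents}\label{sec:main}

We can now state the main result. An affine function on a flat has \emph{rational slope} if its linear part takes rational values on integer vectors. We write $G^\circ$ for the identity component of an algebraic group $G$. Reductive groups need not be connected.

\begin{theorem}\label{thm:main}
Let $N$ be a Mellin family, fix $i$, and set $M_\beta=\HH_i(N,\beta)$. There are finitely many cells whose integer translates cover $\CC^d$, such that the following hold on each of these cells $S^\circ\subseteq S$.
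\begin{enumerate}
\item There are positive integers $m_1,\dots,m_l$ such that, for all $\beta\in S^\circ$, the module $M_\beta$ has exactly $l$ distinct composition factors $P_{1,\beta},\dots,P_{l,\beta}$, occurring $m_1,\dots,m_l$ times. For all $j$, $L$, and $\kappa$, the cycle $\charC^L(P_{j,\beta})$ and the number $d_\kappa(P_{j,\beta})$ are independent of $\beta$. In particular, the rank $r$ of $M_\beta$ is constant.
\item There are a reductive group $G\subseteq\GL_r(\CC)$, a subgroup $\Xi$ of the character group of $G^\circ$, and an additive map $\chi\mapsto e_\chi$ from $\Xi$ to the affine maps $S\to\CC^k$ of rational slope, with the following property. For all $\beta\in S^\circ$, the Galois group of the semisimplification of $M_\beta$ is conjugate to a subgroup $G_\beta\subseteq G$ that meets every component of $G$ and satisfies
\begin{equation}\label{eq:group}
G_\beta\cap G^\circ=\bigcap\,\{\ker\chi\mid\chi\in\Xi,\ e_\chi(\beta)\in\ZZ^k\}.
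\end{equation}
Moreover, $\Gal(M_\beta)$ is an extension of $G_\beta$ by a unipotent group whose dimension is independent of $\beta$.
\end{enumerate}
If $N$ is an Euler--Laplace complex, or any object of $\EL(X\times T)$, then all flats that define the cells can be chosen rational.
\end{theorem}

Note that $G_\beta$ contains the derived group of $G^\circ$, by \eqref{eq:group}. The proof will also show that the covering of a dense open subset of $X$ defined by $\Gal(M_\beta)\to G/G^\circ$ is independent of $\beta\in S^\circ$. We derive two corollaries first.

\begin{cor}\label{cor:loci}
Each of the following conditions on $M_\beta$ defines a finite union of cells modulo $\ZZ^d$: being simple, being irreducible over $\CC(x)$, having only Liouvillian solutions, and having a Galois group that contains the special linear group. For an Euler--Laplace integral with one exponent, each condition holds either for all $\beta$ or for no $\beta$ outside a finite subset of $\QQ/\ZZ$.
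\end{cor}
\begin{proof}
The first two conditions are constant on cells by (1). The third says that $G^\circ$ is a torus, and the fourth that $G\supseteq\SL_r$. A proper rational flat in $\CC$ is a rational number.
\end{proof}

Recall that an irreducible linear group is \emph{primitive} if it does not permute the summands of any nontrivial direct sum decomposition.

\begin{cor}\label{cor:schwarz}
Modulo $\ZZ^d$, the exponents for which all solutions of $M_\beta$ are algebraic form a finite union of sets
\[
\{\beta\in S^\circ\mid e(\beta)\in\QQ^m\},
\]
where $S^\circ$ is a cell and $e$ is an affine map of rational slope. Up to tensoring with modules of rank one, only finitely many of the modules $\CC(x)\otimes M_\beta$ have a primitive Galois group that is finite modulo scalars.
\end{cor}
\begin{proof}
By \eqref{eq:group}, $\Gal(M_\beta)$ is finite if and only if its unipotent radical is trivial, $G^\circ$ is a torus, $\Xi$ has finite index, and $e_\chi(\beta)\in\QQ^k$ for all $\chi$ in a basis of $\Xi$. Only the last condition varies in a cell.

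Suppose that $\Gal(M_\beta)$ is primitive and finite modulo scalars. Then $G^\circ$ is a torus whose weight spaces are permuted by $G_\beta$, so $G^\circ$ consists of scalars. The projective representation then factors through the fixed covering with group $G/G^\circ$. Hence it is the same throughout the cell. Finally, two lifts of a projective representation differ by a character.
\end{proof}

Theorem~\ref{thm:main} will follow by induction once it is known for most $\beta$. Let $N$ be a Mellin module, and let $N^{\rm ss}$ be the direct sum of its composition factors. By Proposition~\ref{prop:nonres}, for most $\beta$ the module $N^{\rm ss}_\beta$ is the semisimplification of $N_\beta$. Taking $\beta$ very general, we see that $N^{\rm ss}_{\ol K}$ is the semisimplification of $N_{\ol K}$.

Any finite collection of objects of finite presentation over $\ol K$ is defined over a finitely generated $R$-algebra $O\subseteq\ol K$. We write $B=\Spec O$ and enlarge $O$ when needed. We may assume that $B$ is a finite \'etale Galois covering of a dense open subset of $\CC^d$, and we write $\beta(z)$ for the image of $z\in B$. The image of $B$ meets every coset of every finite index subgroup of $\ZZ^d$ in $\CC^d$. By contiguity, no member of the family is lost when $O$ is enlarged.

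\begin{prop}\label{prop:length}
For a Mellin module $N$, assertion \emph{(1)} of Theorem~\ref{thm:main} holds for the modules $N_\beta$, for most $\beta$.
\end{prop}
\begin{proof}
We may assume that $N=N^{\rm ss}$. Write $N_{\ol K}=\bigoplus_jP_j^{m_j}$ with the $P_j$ simple and pairwise nonisomorphic. This extends to a decomposition
\[
\MM\otimes_RO=\bigoplus_j\cP_j^{m_j},
\]
where we may take each $\cP_j$ to be free over $O$. Let $\cP_{j,z}\neq0$ be the fiber at $z$. The $\cP_j$ have product support by Proposition~\ref{prop:product}, so all multiplicities of $\cP_{j,z}$ are independent of $z$ by Corollary~\ref{cor:flat}.

For most $\beta$ and all $z$ over $\beta$, the module $N_\beta=\bigoplus_j\cP_{j,z}^{m_j}$ is semisimple. By Proposition~\ref{prop:hom}, its endomorphism ring has dimension $\sum_jm_j^2$. This forces the $\cP_{j,z}$ to be simple and pairwise nonisomorphic.
\end{proof}

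\section{Specialization of the Galois group}\label{sec:galois}

In this section we prove assertion (2) for most $\beta$ and complete the proof of Theorem~\ref{thm:main}. The first step is a lemma on algebraic groups. Its reductive case is a variant of a test used in \cite{LS,JKLM}.

\begin{lemma}\label{lem:group}
Let $G$ be a complex reductive group, let $A$ be a finite-dimensional representation of $G$, and let $G'=A\rtimes G$. There is a finite-dimensional representation $W$ of $G'$ with the following property. Suppose that a closed subgroup $H'\subseteq G'$ has reductive image $H$ in $G$, and that $W^{H'}=W^{G'}$. Then $H$ meets every component of $G$, $H\supseteq[G^\circ,G^\circ]$, and $H'\supseteq A$.
\end{lemma}
\begin{proof}
Equality of invariants passes to direct summands, so we build $W$ one summand at a time. The regular representation of $G/G^\circ$ forces $H$ to meet every component. Put $H_1=H\cap G^\circ$. For a representation $V$ of $G^\circ$ we then have
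\begin{equation}\label{eq:ind}
(\Ind_{G^\circ}^GV)^H=V^{H_1}\qquad\text{and}\qquad(\Ind_{G^\circ}^GV)^G=V^{G^\circ}.
\end{equation}
By including $\Ind\End(V)$ in $W$, we force $H_1$ and $G^\circ$ to have the same commutant on $V$. Since $H_1$ is reductive, they then have the same subrepresentations.

Let $\prod_jG_j$ be the adjoint group of $G^\circ$, with simple factors $G_j$. Apply this construction to its Lie algebra. The Lie algebra of the image of $H_1$ is then an ideal. If this ideal omits the $j$th factor, then $H_1$ has finite image in $G_j$. By Jordan's theorem, the irreducible representations of finite subgroups of $G_j$ have bounded dimension. We exclude this case by applying the construction also to an irreducible representation of $G_j$ of larger dimension. So $H_1$ maps onto the adjoint group, and hence it contains $[G^\circ,G^\circ]$.

Next include $\End(A)$. The subspace $H'\cap A$ is stable under $H$, and therefore under $G$. Finally, include $\End_G(A)\oplus A$, on which $(v,g)\in A\rtimes G$ acts by
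\[
(\varphi,w)\mapsto(\varphi,\,gw+\varphi(v)).
\]
If $H'\cap A\neq A$, choose a nonzero $\varphi\in\End_G(A)$ that kills $H'\cap A$. Then $H'$ acts on the affine space $\{\varphi\}\times A$ through the reductive group $H$, so it has a fixed point. This point is not fixed by $A$, which contradicts $W^{H'}=W^{G'}$.
\end{proof}

Fix a Mellin module $N$, and choose $U$ as in \S\ref{sec:nonres} for $N\oplus N^{\rm ss}$. Let $\GG\subseteq\GL(V)$ be the Galois group, over $\ol K$, of the connection $(N\oplus N^{\rm ss})_{\ol K}|_U$. Write $V=V_1\oplus V_2$ accordingly. Then $V_2$ is the semisimplification of $V_1$, and the kernel of $\GG$ on $V_2$ is the unipotent radical $\UU$.

Reductive groups and their representations over $\ol K$ descend to $\CC$. We may therefore write
\[
\GG/\UU=G_{\ol K}\qquad\text{and}\qquad\GG/[\UU,\UU]=(A\rtimes G)_{\ol K},
\]
with $G\subseteq\GL_r(\CC)$ reductive and $A$ a complex representation of $G$.

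Our connection is associated with a $\GG$-torsor with flat connection on $U_{\ol K}$, its Picard--Vessiot torsor. Spread out the groups, the torsor, and this identification over $B$. For $z\in B$ we obtain a flat $\GG_z$-torsor on $U$. Let $H_z\subseteq\GG_z$ be its Galois group, as in the specialization theorem of \cite[\S2.4]{Katz}. For any representation of $\GG_z$, the $H_z$-invariants are the horizontal sections of the associated connection. For most $\beta=\beta(z)$, we have $H_z\cong\Gal(N_\beta)$, and the image of $H_z$ in $G$ is the reductive group $\Gal(N^{\rm ss}_\beta)$.

\begin{prop}\label{prop:big}
We can choose $B$ so that, for most $\beta$ and all $z$ over $\beta$, the group $H_z$ contains $\UU_z$, and its image in $G$ meets every component and contains $[G^\circ,G^\circ]$.
\end{prop}
\begin{proof}
Every character of $\GG$ factors through the reductive group $\GG/\UU$, which is faithful on $V_2$. So every character occurs as a subrepresentation of some $V^{\otimes p}\otimes V^{*\otimes q}$. By \cite[Theorem~1]{BHM}, this implies that every finite-dimensional representation of $\GG$ embeds in a representation of $\GL(V)$. In particular, the representation $W$ of Lemma~\ref{lem:group} embeds in a finite sum $W'$ of such tensor spaces.

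Choose $B$ so that this embedding and a basis of $(W')^\GG$ specialize at every point. By Proposition~\ref{prop:hom} for $N\oplus N^{\rm ss}$, for most $\beta(z)$ we have
\[
\dim(W'_z)^{H_z}=\dim(W')^\GG\leq\dim(W'_z)^{\GG_z}.
\]
Thus $H_z$ and $\GG_z$ have the same invariants in $W'_z$, and hence in $W$.

Lemma~\ref{lem:group} now applies to the image of $H_z$ in $A\rtimes G$. It gives the claims about $G$, and shows that $H_z\cap\UU_z$ maps onto $\UU_z/[\UU_z,\UU_z]$. Since $\UU_z$ is nilpotent, it follows that $H_z\supseteq\UU_z$.
\end{proof}

It remains to find the characters of $G^\circ$ that vanish on the specialized group. The quotient of the Picard--Vessiot torsor by $\GG^\circ$ is a connected finite \'etale Galois covering of $U_{\ol K}$. In characteristic zero, it descends to a covering $U'\to U$ over $\CC$ with group $G/G^\circ$. We choose $B$ so that this identification holds over $B$. Each character $\chi$ of $G^\circ$ then defines a line bundle $\LL_\chi$ on $U'\times B$ with a flat connection relative to $B$, multiplicatively in $\chi$.

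Choose a smooth compactification $\ol{U'}$ with normal crossing boundary $\Delta$. Given a rank one flat connection $\LL$ on $U'$, extend its line bundle to $\ol{U'}$. The local connection forms define an element
\[
\irr(\LL)\in I=H^0\bigl(\ol{U'},\,\Omega^1(*\Delta)/\Omega^1(\log\Delta)\bigr).
\]
This element is independent of the choices and additive in $\LL$, and it vanishes exactly when $\LL$ is regular. By \cite{Del}, $\LL$ is trivial if and only if $\irr(\LL)=0$ and its monodromy is trivial.

\begin{lemma}\label{lem:rankone}
For every $\chi$, the element $\irr(\LL_{\chi,z})$ is independent of $z\in B$. The monodromy of $\LL_{\chi,z}$ along a fixed loop in $U'$ is $\exp(2\pi i\,e(\beta(z)))$ for an affine function $e$ of rational slope.
\end{lemma}
\begin{proof}
Let $\chi_1,\dots,\chi_l$ be the determinants of the irreducible constituents of $\CC^r$ under $G^\circ$. They generate a subgroup of finite index in the character group, because the center of $G^\circ$ acts faithfully on $\CC^r$ and by scalars on each constituent. Since $B$ is connected, it suffices to treat the $\chi_j$.

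Call $\beta$ \emph{good} if Proposition~\ref{prop:big} and the identifications before it hold at $\beta$. For good $\beta=\beta(z)$, the constituents remain irreducible under the specialized group. So the $\LL_{\chi_j,z}$ are the determinants of the composition factors of $N_\beta|_{U'}$. By contiguity, the set of their isomorphism classes depends only on $\beta$ modulo $\ZZ^d$.

Fix $z_0$ with $\beta_0=\beta(z_0)$ very general. Let $\Sigma\subseteq B$ be the preimage of $\beta_0+\ZZ^d$, which is Zariski dense. The bundle $\LL_{\chi_j}$ extends to $\ol{U'}\times B$, so $z\mapsto\irr(\LL_{\chi_j,z})$ is an element of $I\otimes O$. It takes finitely many values on $\Sigma$, and hence it is constant.

Let $m_j(z)$ be the monodromy along the loop. This is a nowhere vanishing holomorphic function on $B$, where $s_1,\dots,s_d$ serve as \'etale coordinates. We claim that $\del_{s_i}\log m_j\in O$. Since $U'\times B$ is affine, the relative connection extends to an algebraic connection in all directions, not necessarily flat. The mixed part of its curvature is $\sum_ids_i\wedge\eta_i$, with $\eta_i\in\Omega^1(U')\otimes O$. By Stokes' theorem, $\del_{s_i}\log m_j$ is, up to sign, the integral of $\eta_i$ along the loop. This proves the claim.

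Now let $z_1\in\Sigma$, and identify small neighborhoods of $z_1$ and $z_0$ by the integer translation of $s$. At the dense set of points over good exponents, the value of $m_j$ near $z_1$ equals the value of one of $m_1,\dots,m_l$ near $z_0$. The product of the $l$ differences therefore vanishes identically. So the germ of $m_j$ at $z_1$ is one of these $l$ germs at $z_0$.

Consequently $\del_{s_i}\log m_j$ takes finitely many values on $\Sigma$. Being algebraic, it is constant. Thus $m_j=\exp(2\pi i\,e(\beta(z)))$ with $e$ affine. Finally, $m_j$ itself takes finitely many values on $\Sigma$. For each coordinate direction, the image of $\Sigma$ contains all but finitely many points of some lattice line of $\beta_0+\ZZ^d$ in that direction. Hence $e$ has rational slope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $N$ be a Mellin module and $i=0$. Assertion (1) holds for most $\beta$ by Proposition~\ref{prop:length}. For (2), let $\Xi$ be the group of characters $\chi$ with $\irr(\LL_{\chi,z})=0$. Choose loops $\ell_1,\dots,\ell_k$ that generate $\pi_1(U')$. For $\chi$ in a basis of $\Xi$, let the coordinates of $e_\chi$ be the functions that Lemma~\ref{lem:rankone} attaches to these loops, and extend additively.

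For most $\beta=\beta(z)$, let $G_\beta$ be the image of $H_z$ in $G$. By Proposition~\ref{prop:big}, the kernel of $H_z\to G_\beta$ is $\UU_z$, which has constant dimension. The same proposition shows that $G_\beta$ meets every component and that $G_\beta\cap G^\circ$ is an intersection of kernels of characters of $G^\circ$. By \eqref{eq:ind}, a character $\chi$ is trivial on $G_\beta\cap G^\circ$ if and only if $\LL_{\chi,z}$ has a nonzero horizontal section. This happens if and only if $\chi\in\Xi$ and $e_\chi(\beta)\in\ZZ^k$, which is \eqref{eq:group}.

If $\beta$ is not in the image of $B$, translate it into the image by an element of $q\ZZ^d$, where $q$ is a common denominator of the slopes. This changes neither $N_\beta$ nor $e_\chi(\beta)$ modulo $\ZZ^k$. So (2) holds for most $\beta$.

Now let $N$ be any Mellin family. Proposition~\ref{prop:nonres}(1), applied to its homology modules, gives $\HH_i(N,\beta)=H_i(N)_\beta$ for most $\beta$. So (1) and (2) hold outside the integer translates of finitely many flats of dimension $d-1$. Restrict $N$ to each of these flats by operation (a), and apply induction on $d$. When $d=0$ there are no exceptional flats.

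Every exceptional hyperplane above comes from a resonance polynomial. The modules involved are built from $N$ by direct sums, duals, the operations (b) and (c), and passage to homology and subquotients. If $N\in\EL$, they all lie in $\EL$ by Lemma~\ref{lem:EL}, so the hyperplanes can be chosen rational by Lemma~\ref{lem:b}. The restrictions of $N$ to these hyperplanes are again in $\EL$, and the induction produces only rational flats.
\end{proof}

\section{Saddle points and large Galois groups}\label{sec:saddle}

For Euler integrals, the group on the open cell can often be found by algebra alone. We compare it with the Galois group of the critical point equations of the integrand. The argument adapts the use of exponential tori in \cite{Katz}. It is analogous to Kr\"amer's comparison of Gauss maps with Weyl groups on abelian varieties \cite{Kr}.

Let $U\subseteq X$ be a dense affine open set. Let $Y\subseteq U\times T$ be a closed subvariety that is smooth over $U$, with irreducible fibers $Y_x$ of dimension $m$. Let $N$ be the direct image of $\cO_Y$ to $X\times T$, and put
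\[
F=\CC(x,s),\qquad\omega=\sum_is_i\frac{dt_i}{t_i},\qquad r=(-1)^m\chi(Y_x)\quad\text{for generic }x.
\]
By \cite{FK,Huh}, the restriction of $\omega$ to the generic fiber $Y_F$ has exactly $r$ zeros $y_1,\dots,y_r$ over $\ol F$, all nondegenerate. These are the \emph{saddle points}. At $y_k$, the form $\omega$ on $Y$ is the pullback of a covector $\xi_k\in\ol F^{\,n}$ on $X$.

\begin{theorem}\label{thm:saddle}
Suppose that $\Gamma=\Gal(\ol F/F)$ acts doubly transitively on the saddle points and that the $\xi_k$ are not all equal. Then $N_\beta$ has rank $r$ and $\Gal(N_\beta)\supseteq\SL_r$ for all $\beta$ outside finitely many rational hyperplanes and their integer translates.
\end{theorem}
\begin{proof}
The module $E=F\otimes_{\CC[x,s]}N$ is $H^m(\Omega^\bullet_{Y_F},d-\omega)$ with its Gauss--Manin connection. The other cohomology groups vanish by Proposition~\ref{prop:nonres}(1), so $\dim E=r$ by the comparison theorem \cite{Del}. Since $N$ is simple on $U\times T$, the group $\GG$ of \S\ref{sec:galois} is $G_{\ol K}$. By Theorem~\ref{thm:main}, it suffices to prove that $G\supseteq\SL_r$. Note that the $\xi_k$ are pairwise distinct, by double transitivity.

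Let $\FF$ be the field of Puiseux series in $\hbar$ over $\ol F$, with the $\del_j$ and $\Gamma$ acting on coefficients. Embed $F$ in $\FF$ by $s\mapsto s/\hbar$. We claim that $E\otimes_F\FF$ has a basis $e_1,\dots,e_r$ with
\begin{equation}\label{eq:wkb}
\nabla e_k=\bigl(-\xi_k/\hbar+O(1)\bigr)e_k.
\end{equation}
Modulo $\hbar$, the complex $(\Omega^\bullet_{Y_F}[[\hbar]],\hbar d-\omega)$ is the Koszul complex of the saddle points. So its only cohomology is a free $F[[\hbar]]$-module $\widehat E$ of rank $r$, spanned by classes of algebraic $m$-forms. The horizontal map $E\otimes_FF((\hbar))\to\widehat E[1/\hbar]$ is onto, and hence bijective.

The operator $\hbar\nabla$ preserves $\widehat E$, and modulo $\hbar$ it is diagonalizable over $\ol F$ with eigenvalues $-\xi_k$. Choose a constant vector field on $X$ that separates the $\xi_k$. In that direction we can diagonalize $\hbar\nabla$ order by order in $\hbar$. Flatness then forces the other directions to be diagonal as well. This proves \eqref{eq:wkb}.

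The Galois group of $E\otimes_F\FF$ is a subgroup of $G^\circ$ after extension of constants. It is the diagonal group cut out by those $\nu\in\ZZ^r$ for which the line $\bigotimes_k(\FF e_k)^{\otimes\nu_k}$ is trivial. Logarithmic derivatives of elements of $\FF$ have no pole in $\hbar$, so such a $\nu$ satisfies $\sum_k\nu_k\xi_k=0$.

The rational solutions of this equation form a $\Gamma$-stable subspace of $\QQ^r$. By double transitivity, $\QQ^r$ is the sum of $\QQ\one$ and one nontrivial irreducible representation. Since $\xi_1\neq\xi_2$, the subspace lies in $\QQ\one$. Thus the reductive group $G^\circ$ contains a maximal torus of $\SL_r$. Its derived group is therefore a product of special linear groups, one for each block of a partition of $\{1,\dots,r\}$.

The blocks correspond to the simple summands of $E$ over the algebraic closure of the image of $F$ in $\FF$. These summands are permuted by $\Gamma$, which permutes the lines $\FF e_k$ as it permutes the $\xi_k$. By double transitivity, either there is one block and we are done, or all blocks are singletons and $G^\circ$ is a torus.

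In the second case, the lines $\FF e_k$ come from connections $\LL_{\chi_k}$ on $U'_{\ol K}$. By Lemma~\ref{lem:rankone}, the isomorphism class of $\LL_{\chi_k,z}$ depends only on $\beta(z)$. Taking $\beta(z)$ very general, we see that the class of $\LL_{\chi_k}$ is fixed by $\Gal(\ol K/K)$. Hence the subgroup $\Gamma'\subseteq\Gamma$ that fixes $\ol{\CC(x)}$ fixes the class of each $\FF e_k$, and so it fixes each $\xi_k$.

On the other hand, the forms $dt_i/t_i$ span the cotangent bundle of the geometric generic fiber of $Y\to U$. So the pairs $(y,s)$ with $y$ a saddle point form a vector bundle over this irreducible fiber. Therefore $\Gamma'$ is transitive on the saddle points. This contradicts $\xi_1\neq\xi_2$.
\end{proof}

\begin{example}
Let $a_0,\dots,a_r$ be distinct rational functions of $x$, with $r\geq2$, and consider
\[
\int\prod_{i=0}^r(y-a_i(x))^{-\beta_i}\,dy.
\]
The saddle points are the zeros of $\phi(y)=\sum_is_i/(y-a_i)$. The numerator of $\phi$ is a generic polynomial of degree $r$, so $\Gamma$ acts as the full symmetric group. Here $\xi_k=-\sum_is_i\,da_i/(y_k-a_i)$.

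Suppose that all $\xi_k$ equal $\xi$. Then $\xi+\sum_is_i\,da_i/(y-a_i)=(\eta y+\eta')\phi(y)$ for some covectors $\eta,\eta'$. Comparing residues gives $da_i=a_i\eta+\eta'$, so all ratios $(a_i-a_0)/(a_1-a_0)$ are constant.

Thus, as soon as one of these ratios varies, the Galois group contains $\SL_r$ outside finitely many rational hyperplanes modulo $\ZZ^{r+1}$. In particular, this holds for the restriction of Lauricella's system $F_D$ to any rational curve in its moduli space of configurations, however special the curve may be.
\end{example}

\end{document}
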